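\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\card}[1]{\lvert#1\rvert}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\title{Encoding Tasks with Few Descriptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
One of $N$ tasks is drawn at random and given one of $M$ descriptions, and every
task with that description is performed. Bunte and Lapidoth bounded the least
$\rho$-th moment of the number of performed tasks in terms of the R\'enyi entropy
$H$ of order $1/(1+\rho)$. Their upper bound needs $M>\log N+2$. We remove this
hypothesis and determine the worst case as a function of $N$, $M$, and $H$, up to
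a factor that depends only on $\rho$. With $\Delta=\log N-H$, it exceeds the
R\'enyi-entropy lower bound by the factor $2^{\rho\Delta/M}/\min\{M,1+\Delta/M\}$.
For $M=o(\Delta)$ we also find the exact asymptotics, including the leading
constant, for the expectation and, when $M$ grows, for all higher moments. They
exhibit a transition at $M=\sqrt{\rho\Delta}$. The upper bound extends to tasks
with side-information.
\end{abstract}

\begin{IEEEkeywords}
One-shot bounds, partitions, R\'enyi entropy, source coding, tasks, zero rate.
\end{IEEEkeywords}

\section{Introduction}
Let $X$ be a task with probability mass function (PMF) $P$ on a set $\set{X}$ of
$N$ tasks. An encoder $f\colon\set{X}\to\{1,\ldots,M\}$ describes it, and all the
tasks in $f^{-1}(f(X))$ are then performed. For $\rho>0$, the quantity of interest is
\begin{equation}
T(P,M)=\min_f\E\bigl[\card{f^{-1}(f(X))}^\rho\bigr].
\end{equation}
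Bunte and Lapidoth~\cite[Theorem~I.1]{BL} related it to the R\'enyi entropy
\begin{equation}
H_\alpha(P)=\frac1{1-\alpha}\log\sum_{x\in\set{X}}P(x)^\alpha,
\qquad \alpha=\frac1{1+\rho},
\end{equation}
where $\log$ has base $2$. They proved that
\begin{align}
T(P,M)&\geq 2^{\rho(H_\alpha(P)-\log M)}&&\text{for all $M$,}\label{eq:BLlow}\\
T(P,M)&<1+\Bigl(\frac{4\cdot2^{H_\alpha(P)}}{M-\log N-2}\Bigr)^{\rho}
&&\text{for $M>\log N+2$.}\label{eq:BLup}
\end{align}
The second bound deteriorates as $M$ decreases to $\log N+2$, and it gives nothing
below that value. We ask for the best bound that can replace it for every $M$.
This is the function
\begin{equation}
W=W(N,M,H)=\max\bigl\{T(P,M):\card{\set{X}}=N,\ H_\alpha(P)\leq H\bigr\},
\qquad 0\leq H\leq\log N.
\end{equation}
Our first theorem gives the order of $W-1$. Put
\begin{equation}
\Delta=\log N-H,\qquad
G=\frac{2^{\rho(H-\log M+\Delta/M)}}{\min\{M,\,1+\Delta/M\}}.
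\end{equation}

\begin{theorem}\label{thm:order}
For every $\rho>0$ there are positive constants $c_\rho$ and $C_\rho$ with the
following properties.
\begin{enumerate}
\item If $H\geq1$ and $M\leq N/2$, then $W\geq1+c_\rho G$.
\item For all positive integers $N$ and $M$ and all $H\in[0,\log N]$, we have
$W\leq1+C_\rho G$.
\end{enumerate}
\end{theorem}

Some restriction is needed in Part~1, because $W=1$ when $H=0$ or $M\geq N$. By the
theorem, a shortage of descriptions costs $\Delta/M$ bits of entropy in the worst
case, less a logarithmic correction whose form changes near $M=\sqrt\Delta$.

Our second theorem identifies the leading constant when descriptions are scarce.
For real $K\geq1$ define (with $0^0=1$)
\begin{equation}
B_K=\frac{2^{\rho(H+\Delta/K)}}{(K-1)^{(1+\rho)(1-1/K)}},
\end{equation}
and let
\begin{equation}
\Psi=\max_{K\in\{M,M+1,\ldots\}}(K-M+1)B_K,\qquad
\kappa_\rho=\inf\sum_{i=1}^l(1-u_{i-1})u_i^\rho,\label{eq:kappa}
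\end{equation}
where the infimum is over all finite sequences $0=u_0\leq\cdots\leq u_l=1$.
We shall see that $1/\rho\leq\kappa_\rho\leq1$ for $\rho\geq1$. In particular,
$\kappa_1=1$.

\begin{theorem}\label{thm:exact}
Fix $\rho\geq1$, and let $(N,M,H)$ vary so that $\Delta/M$, $H$, and $G$ tend to
infinity. If $\rho>1$, assume also that $M\to\infty$. Then
\begin{equation}
W=(\kappa_\rho+o(1))\,\Psi.
\end{equation}
\end{theorem}

By Theorem~\ref{thm:order}, the condition on $G$ says only that $W\to\infty$.
As an example, take $\rho=1$ and a fixed $M\geq2$. The worst-case expected number
of performed tasks is then
\begin{equation}
W\sim N^{1/M}\Bigl(\frac{2^H}{(M-1)^2}\Bigr)^{1-1/M},
\end{equation}
which is $\sqrt{N2^H}$ for a one-bit description. For $M\to\infty$ the theorem can
be written as (see Section~\ref{sec:prelim})
\begin{equation}\label{eq:transition}
W\sim\kappa_\rho\,\frac{2^{\rho(H+\Delta/M)}}{M^{1+\rho}}
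\max_{k\in\{1,2,\ldots\}}k\,2^{-\rho(k-1)\Delta/M^2}.
\end{equation}
The maximum equals one precisely when $M\leq\sqrt{\rho\Delta}$, and it is asymptotic
to $M^2/(e\rho\Delta\ln2)$ when $M/\sqrt\Delta\to\infty$. The asymptotically worst
PMFs consist of $M+k$ groups of equiprobable tasks with geometrically growing sizes.
Thus $k$ is the number of descriptions that the encoder lacks to keep the groups
apart.

Theorem~\ref{thm:order} has two quick consequences. The first extends the exponent
found in~\cite{BL} to numbers of descriptions that grow arbitrarily slowly. The
second says how many descriptions are needed to keep the moment bounded.

\begin{corollary}
Let $\rho>0$.
\begin{enumerate}
\item Let $P_n$ be the law of the first $n$ tasks of any finite-alphabet source. If
$M_n\to\infty$, then
\[
\log T(P_n,M_n)=\rho\max\{H_\alpha(P_n)-\log M_n,\,0\}+o(n).
\]
\item For $H\geq1$, the least $M$ with $W\leq2$ equals
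$2^H+\Delta/\log(2+2^{-H}\Delta)$ up to factors that depend only on~$\rho$.
\end{enumerate}
\end{corollary}
\begin{proof}
In Part~1 we have $\Delta/M_n=o(n)$, so the claim follows from~\eqref{eq:BLlow},
$T\geq1$, and Theorem~\ref{thm:order}. For Part~2 put $m=2^{-H}M$ and
$y=2^{-H}\Delta$. Then $c\,2^{y/(2m)}/m\leq G^{1/\rho}\leq2^{y/m}/m$, where $c>0$
depends only on $\rho$. Both bounds decrease in $m$. At $m=a(1+y/\log(2+y))$ the
upper bound tends to zero as $a\to\infty$, and the lower bound tends to infinity as
$a\to0$, both uniformly in $y$. For $a\leq1/4$ we also have $m2^H\leq N/2$, so
Theorem~\ref{thm:order} applies in both directions.
\end{proof}

Theorem~\ref{thm:exact} leaves the leading constant open when $\rho<1$, when
$\rho>1$ and $M$ is bounded, and when $M$ is proportional to $\Delta$. In those
cases we obtain only the order. We have not optimized $C_\rho$,
and~\eqref{eq:BLup} can be numerically smaller than $1+C_\rho G$ where it applies.

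The closest earlier result is~\eqref{eq:BLup}. Kumar \emph{et al.}~\cite{Kumar}
placed it, with the same hypothesis on $M$, in a common framework with guessing and
source coding. A distributed version of the problem is treated in~\cite{BLP}, a
version that permits errors in~\cite{ST}, and the limit $M\to\infty$ for a fixed
density in~\cite{BLdens}. For $\rho=1$ the same minimization arises in multichannel
data broadcast, where it is solved for each given $P$ by dynamic programming over
intervals~\cite{Yee,Ard}. Our upper bounds start from the convexity and the
Lagrangian relaxation of such programs under a quadrangle inequality, a technique of
Aggarwal, Schieber, and Tokuyama~\cite{AST}. We use the Lagrangian value function as
a coordinate on the set of tasks, and we estimate how fast the probabilities must
decay in that coordinate. The sharp estimate also uses the familiar device of a
shifted grid (cf.~\cite{HM}).

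Section~\ref{sec:prelim} collects notation and elementary estimates.
Sections~\ref{sec:order} and~\ref{sec:exact} prove the two theorems, and
Section~\ref{sec:side} adds side-information. Two propositions are proved in the
appendices.

\section{Notation and Preliminaries}\label{sec:prelim}
Throughout,
\begin{equation}
\beta=1-\alpha=\rho\alpha,\qquad S=2^{\beta H},\qquad t=\Delta/M.
\end{equation}
The constraint $H_\alpha(P)\leq H$ reads $\sum_xP(x)^\alpha\leq S$. We have
$S\leq N^\beta$ and, for $K>1$,
\begin{equation}\label{eq:BK}
B_K=N^{\rho/K}\Bigl(\frac S{K-1}\Bigr)^{(1+\rho)(1-1/K)}.
\end{equation}
Given an encoder, $L$ denotes $\card{f^{-1}(f(X))}$. We write $\Psi^*$ for the
supremum of $(K-M+1)B_K$ over all \emph{real} $K\geq M$.

Taking $l=1$ in~\eqref{eq:kappa} shows that $\kappa_\rho\leq1$. With
$s=\max\{1,\rho\}$, the $i$-th term in~\eqref{eq:kappa} is at least
$(u_i-u_{i-1})u_i^{s-1}$. Hence $\kappa_\rho\geq\int_0^1u^{s-1}du=1/s$.

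\begin{proposition}\label{prop:compare}
Let $K_0=M+\lfloor M/(1+t)\rfloor$. Then
\begin{equation}\label{eq:compare}
2^{-1-2\rho}G\leq(K_0-M+1)B_{K_0}\leq\Psi\leq\Psi^*\leq2^{1+\rho}(2+1/\rho)\,G.
\end{equation}
Moreover, $\sup_{K\geq2M}(K-M+1)B_K=o(G)$ as $t\to\infty$.
\end{proposition}
\begin{proof}
The difference $\log K-(1-1/K)\log(K-1)$ is the binary entropy of $1/K$. Therefore
$K/2\leq(K-1)^{1-1/K}\leq K$. The first inequality in~\eqref{eq:compare} now follows
from $K_0\leq2M$, $\Delta/K_0\geq t-1$, and $K_0-M+1\geq M/\min\{M,1+t\}$. For real
$K\geq M$ put $\epsilon=1-M/K$. Then
\begin{equation}\label{eq:term}
(K-M+1)B_K\leq2^{1+\rho}\,2^{\rho(H+t)}M^{-\rho}\,(\epsilon+1/M)\,2^{-\rho t\epsilon}.
\end{equation}
Since $\epsilon2^{-\rho t\epsilon}\leq\min\{1,1/(\rho t)\}\leq(1+1/\rho)/(1+t)$, the
last inequality in~\eqref{eq:compare} follows. If $K\geq2M$, then $\epsilon\geq1/2$,
and~\eqref{eq:term} is at most $2^{2+\rho}(1+t)2^{-\rho t/2}G$.
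\end{proof}

By \eqref{eq:compare} and~\eqref{eq:term}, the maximum defining $\Psi$ is attained
where $t\epsilon=O(1)$. As $t\to\infty$, this means $(K-M)\Delta/M^2=O(1)$. The same
holds for the maximum in~\eqref{eq:transition}, with $k=K-M+1$. In this range
$K\sim M$ and $\Delta/K=t-(k-1)\Delta/M^2+o(1)$, which shows
that~\eqref{eq:transition} restates Theorem~\ref{thm:exact} for $M\to\infty$.

If $M=1$, then $W=G=B_1=N^\rho$, and $\Psi=B_1$ for large $t$. Both theorems are
then immediate, so \emph{in their proofs we assume $M\geq2$}.

\section{Proof of Theorem~\ref{thm:order}}\label{sec:order}
\subsection{The Lower Bound (Converse)}
One construction serves both theorems.

\begin{proposition}\label{prop:hard}
For every $\theta\in(0,1)$ there is a $t_0=t_0(\rho,\theta)$ with the following
property. If $t\geq t_0$, if $(1-\theta)S\geq2^{\beta/2}$, and if $K\in[M,2M]$ is an
integer, then there is a PMF on $N$ tasks with $H_\alpha(P)\leq H$ for which every
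encoder satisfies
\begin{equation}
\E[(L-1)^\rho]\geq\theta^{2+\rho}\kappa_\rho\,(K-M+1)B_K.
\end{equation}
\end{proposition}
\begin{proof}
Define $r$ by $(K-1)(Nr^{-K})^\beta=\theta S$. Then $r^K\geq2^\Delta$, so
$r\geq2^{t/2}$. For $t\geq2$ we also have $K/N\leq2M2^{-tM}\leq2^{1-t}<1$. Put
$N'=(1-1/r)(N-K)$. Divide the tasks into groups $0,\ldots,K$ of sizes $n_j$ and total
probabilities $\pi_j$, with equiprobable tasks in each group. We take
\begin{equation}
n_j=\lceil N'r^{j-K}\rceil,\qquad\pi_j=(1-r^{-\rho})r^{-\rho j},
\qquad1\leq j\leq K-1.
\end{equation}
Group $0$ is a single task that carries the remaining probability, so
$\pi_0\geq1-r^{-\rho}$. Group $K$ has probability zero and contains the remaining
tasks, so $n_K\geq N-K-N'/(r-1)=N'$. Since $\lceil w\rceil^\beta\leq1+w^\beta$,
\begin{equation}
\sum_xP(x)^\alpha=\sum_{j=0}^{K-1}\pi_j^\alpha n_j^\beta
\leq\frac1{1-r^{-\beta}}+\theta S\leq S
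\end{equation}
when $t_0$ is large. Furthermore, for $0\leq j<K$,
\begin{equation}\label{eq:Lambda}
\pi_jn_{j+1}^\rho\geq\Lambda:=(1-r^{-\rho})(N')^\rho r^{-\rho(K-1)}.
\end{equation}
By~\eqref{eq:BK},
$N^\rho r^{-\rho(K-1)}=N^{\rho/K}(Nr^{-K})^{\rho(1-1/K)}\geq\theta^{1+\rho}B_K$.
Hence $\Lambda\geq\theta^{2+\rho}B_K$ when $t_0$ is large.

It remains to show that $\E[(L-1)^\rho]\geq\kappa_\rho(K-M+1)\Lambda$. Lay out the
tasks as consecutive unit intervals, group by group. Their probabilities are then
nonincreasing. For given sizes of the classes $f^{-1}(m)$, the expectation is
smallest when the likeliest tasks occupy the smallest classes. We may therefore
assume that the classes are intervals.

Define $\kappa(u)$ like $\kappa_\rho$, but with $u_l=u$. This function is
nondecreasing, as one sees by truncating a sequence. It satisfies $\kappa(0)=0$ and
$\kappa(1)=\kappa_\rho$. Appending a term to a sequence (or monotonicity, if
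$u'\leq u$) gives
\begin{equation}\label{eq:kappastep}
\kappa(u')-\kappa(u)\leq(1-u)(u')^\rho,\qquad u,u'\in[0,1].
\end{equation}
Give the height $j\kappa_\rho+\kappa(u)$ to the point that lies a fraction $u$ of the
way through group $j$. Consider a class that extends from $(j,u)$ to $(j',u')$ and
contains the fraction $a_i$ of group $i$. We claim that the height increases across
it by at most
\begin{equation}\label{eq:height}
\kappa_\rho+\sum_{i=j}^{j'-1}a_ia_{i+1}^\rho.
\end{equation}
This is clear for $j'=j$, and for $j'=j+1$ it is~\eqref{eq:kappastep}. For
$j'\geq j+2$ it follows from $\kappa_\rho-\kappa(u)\leq1-u$, $\kappa_\rho\leq1$, and
$\kappa(u')\leq(u')^\rho$.

A task of group $i$ in this class shares its description with at least
$a_{i+1}n_{i+1}$ other tasks. By~\eqref{eq:Lambda}, the class thus contributes at
least $\Lambda$ times the sum in~\eqref{eq:height} to $\E[(L-1)^\rho]$. Adding over
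the classes gives $(K+1)\kappa_\rho\leq M\kappa_\rho+\E[(L-1)^\rho]/\Lambda$.
\end{proof}

To prove Part~1 of Theorem~\ref{thm:order}, take $\theta=1-2^{-\beta/2}$. This is
admissible because $H\geq1$ implies $S\geq2^\beta$. If $t\geq t_0$, apply
Proposition~\ref{prop:hard} with $K=K_0$. The claim then follows
from~\eqref{eq:compare} and from $L^\rho-1\geq(1-2^{-\rho})(L-1)^\rho$, which holds
for positive integers~$L$.

If $t<t_0$, then $G\leq2^{\rho t_0}(2^H/M)^\rho$, and it suffices to bound $W-1$ below
by a multiple of $(2^H/M)^\rho$. When $2^H\geq2M$, apply~\eqref{eq:BLlow} to a PMF of
entropy exactly $H$ to get $W-1\geq(1-2^{-\rho})(2^H/M)^\rho$. When $2^H<2M$, mix a
point mass with the uniform PMF on $2M$ tasks, giving the latter the weight
\[
w=(1-2^{-\beta})^{1+\rho}\bigl(2^H/(2M)\bigr)^\rho.
\]
Then $\sum_xP(x)^\alpha\leq1+w^\alpha(2M)^\beta=1+(1-2^{-\beta})S\leq S$. At least
$M$ of the $2M$ tasks do not have a description of their own, so
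$W-1\geq(2^\rho-1)w/2$.\qed

\subsection{The Upper Bound (Direct Part)}\label{sec:upper}
Fix $P$ with $\sum_xP(x)^\alpha\leq S$, and label the tasks so that
$P(1)\geq\cdots\geq P(N)$. We first allow tasks to be split. Define a nonincreasing
density on $[0,N]$ by $p(x)=P(\lceil x\rceil)$ and $p(0)=P(1)$, and let
\begin{equation}
c(x,y)=(y-x)^\rho\int_x^yp,\qquad
\tau_y(m)=\min_{0=x_0\leq\cdots\leq x_m=y}\sum_{i=1}^mc(x_{i-1},x_i),
\qquad\tau=\tau_N.
\end{equation}
Take points that attain $\tau(M)$. With $U$ uniform on $(0,1)$, give task $j$ the
description $i$ for which $j-U\in(x_{i-1},x_i]$. At most $\lceil x_i-x_{i-1}\rceil$
tasks receive description $i$. Averaging over $U$ gives
\begin{equation}\label{eq:round}
T(P,M)\leq\sum_{i=1}^M\lceil x_i-x_{i-1}\rceil^\rho\int_{x_{i-1}}^{x_i}p
\leq1+2^\rho\tau(M).
\end{equation}
We shall prove that
\begin{equation}\label{eq:explicit}
\tau(M)\leq A_\rho\Psi^*,\qquad
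A_\rho=\gamma\,\frac{(1+\rho)^{1+\rho}}{\rho^\rho},\qquad
\gamma=\begin{cases}1&\text{if $\rho\geq1$,}\\e&\text{if $\rho<1$.}\end{cases}
\end{equation}
In view of~\eqref{eq:compare}, this gives Part~2 with
$C_\rho=2^{1+2\rho}(2+1/\rho)A_\rho$. The following fact is proved in
Appendix~\ref{app:convex}.

\begin{proposition}\label{prop:convex}
The sequence $\tau(m)$ is positive, strictly decreasing, and convex.
\end{proposition}

Let $\lambda=\tau(M)-\tau(M+1)$, and define the real number $K\geq M$ by
\begin{equation}\label{eq:K}
\tau(M)=(K-M+1)\lambda.
\end{equation}
Our aim is to show that $\lambda\leq A_\rho B_K$. Consider
\begin{equation}
V(y)=\min_{m\geq1}\{m+\tau_y(m)/\lambda\},\qquad0\leq y\leq N.
\end{equation}
Only $m\leq1+N^\rho/\lambda$ matter, and each $\tau_y(m)$ is continuous and
nondecreasing in $y$. Hence $V$ is continuous and nondecreasing. Clearly $V(0)=1$.
The convex sequence $m+\tau(m)/\lambda$ has the same value at $M$ and at $M+1$, so
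this value is its minimum, and $V(N)=K+1$. Define the nondecreasing map
\begin{equation}
\xi(v)=\min\{y:V(y)\geq v\},\qquad0\leq v\leq K+1.
\end{equation}
Then $\xi(v)=0$ for $v\leq1$, and $V(\xi(v))=v$ for $v\geq1$. Its essential property is
\begin{equation}\label{eq:dual}
c\bigl(\xi(u),\xi(v+1)\bigr)\geq\lambda(v-u),\qquad0\leq u\leq v\leq K.
\end{equation}
For $u\geq1$ this follows from $V(y)\leq V(x)+1+c(x,y)/\lambda$, and for $u<1$ from
$V(y)\leq1+c(0,y)/\lambda$. We need a weighted form of~\eqref{eq:dual}. For
$I=[u,v]\subseteq[0,K]$ write $J(I)=[\xi(u),\xi(v+1)]$.

\begin{proposition}\label{prop:weights}
Let $g_+$ and $g_-$ be nonnegative step functions on $[0,N]$, with $g_+$
nondecreasing and $g_-$ nonincreasing. If both are indicator functions, or if
$\rho\geq1$, then
\begin{equation}\label{eq:weights}
\lambda\int_Ig_+(\xi(s))\,g_-(\xi(s+1))^\rho\,ds
\leq\Bigl(\int_{J(I)}g_+p\Bigr)\Bigl(\int_{J(I)}g_-\Bigr)^\rho.
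\end{equation}
\end{proposition}
\begin{proof}
For indicator functions, the integrand on the left equals one on a subinterval of $I$
and vanishes elsewhere. If $s\leq s'$ lie in that subinterval, then $g_+=g_-=1$ on
$[\xi(s),\xi(s'+1)]\subseteq J(I)$. By~\eqref{eq:dual}, the right side is then at
least $\lambda(s'-s)$, which proves~\eqref{eq:weights}.

In general, $g_+$ and $g_-$ are nonnegative combinations of indicator functions with
the same monotonicity. Both sides are linear in $g_+$, so $g_+$ may be arbitrary. If
$\rho\geq1$, the $\rho$-th root of the left side is subadditive in $g_-$ by
Minkowski's Inequality, while that of the right side is linear. So $g_-$ may be
arbitrary too.
\end{proof}

We next choose the weights. Given $b\in(0,N^\beta]$, let $e^{-\phi(x)}$ be the point
of the interval $[b/N,\,b^{-1/\rho}]$ nearest to $p(x)^\alpha$. Then $\phi$ is a
nondecreasing step function whose values lie in an interval of length
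\begin{equation}
\Theta=\ln\bigl(Nb^{-1/\beta}\bigr).
\end{equation}
Let $\mu$ and $\nu$ be the measures on $[0,N]$ with densities $pe^{\rho\phi}$ and
$e^{-\phi}$, and let $\eta=\alpha\mu+\beta\nu$. Since
\begin{equation}\label{eq:densities}
pe^{\rho\phi}\leq p^\alpha+bp\quad\text{and}\quad e^{-\phi}\leq p^\alpha+b/N,
\end{equation}
each of the three measures has total mass at most $S+b$. Put
\begin{equation}
d(v)=\phi(\xi(v+1))-\phi(\xi(v)),\qquad0\leq v\leq K.
\end{equation}
By telescoping,
\begin{equation}\label{eq:telescope}
\sum_{j\geq0:\,v+j<K}d(v+j)\leq\Theta\quad\text{for $0\leq v<1$},
\qquad\text{and hence}\qquad\int_0^Kd\leq\Theta.
\end{equation}

If $\rho\geq1$, we take $g_+=e^{\rho\phi}$ and $g_-=e^{-\phi}$ in~\eqref{eq:weights}.
With the inequality of arithmetic and geometric means (AM--GM) this gives
\begin{equation}\label{eq:strong}
\lambda\int_Ie^{-\rho d}\leq\mu(J(I))\,\nu(J(I))^\rho\leq\eta(J(I))^{1+\rho}.
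\end{equation}
Let $d_I$ denote the mean of $d$ over $I$. We claim that for every $\rho>0$
\begin{equation}\label{eq:weak}
\lambda\card{I}e^{-\rho d_I}\leq\gamma\,\eta(J(I))^{1+\rho}.
\end{equation}
For $\rho\geq1$ this follows from~\eqref{eq:strong} by Jensen's Inequality. For
$\rho<1$, put $a=d_I+1/\rho$ and apply~\eqref{eq:weights} to
$g_+=\ind\{\phi\geq z\}$ and $g_-=\ind\{\phi\leq z+a\}$. Use
$\int_{J(I)}g_-\leq e^{z+a}\nu(J(I))$ and integrate over $z\in\mathbb{R}$. The result is
\[
\lambda\int_I\max\{a-d,0\}\leq\rho^{-1}e^{\rho a}\mu(J(I))\,\nu(J(I))^\rho.
\]
The left side is at least $\lambda\card{I}/\rho$, so~\eqref{eq:weak} follows.

Now take $b=S/(K-1)$, so that $S+b=Kb$. For $-1/\rho<u<K$ let
$I_u=[u,u+1/\rho]\cap[0,K]$. Since $\card{I_u}\leq1/\rho$, \eqref{eq:weak} implies
\begin{equation}\label{eq:window}
\card{I_u}e^{-\beta d_{I_u}}\leq\rho^{-\beta}(\gamma/\lambda)^\alpha\,\eta(J(I_u)).
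\end{equation}
We integrate this over $u$. On the left, $\int\card{I_u}\,du=K/\rho$ and
$\int\card{I_u}d_{I_u}\,du\leq\Theta/\rho$, so Jensen's Inequality applies. On the
right, $J(I_u)$ and $J(I_{u'})$ have disjoint interiors when $u'\geq u+1+1/\rho$, so
$\int\eta(J(I_u))\,du\leq(1+1/\rho)Kb$. Therefore
\begin{equation}
\frac K\rho\,e^{-\beta\Theta/K}
\leq\rho^{-\beta}(\gamma/\lambda)^\alpha(1+1/\rho)Kb.
\end{equation}
This rearranges to $\lambda\leq A_\rho b^{1+\rho}e^{\rho\Theta/K}$, which equals
$A_\rho B_K$ by~\eqref{eq:BK}. Together with~\eqref{eq:K}, it
proves~\eqref{eq:explicit}.\qed

\section{Proof of Theorem~\ref{thm:exact}}\label{sec:exact}
All limits in this section are taken along the given sequence of parameters.

\subsection{The Lower Bound (Converse)}
By Proposition~\ref{prop:compare}, the maximum defining $\Psi$ is eventually attained
at some $K<2M$. Fix $\theta\in(0,1)$. Because $t$ and $S$ tend to infinity,
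Proposition~\ref{prop:hard} eventually applies to this $K$ and gives
$W\geq\theta^{2+\rho}\kappa_\rho\Psi$. Now let $\theta\to1$.\qed

\subsection{The Upper Bound (Direct Part)}\label{sec:exactupper}
Let $P$ attain $W$, and keep the notation of Section~\ref{sec:upper}. For every
$\epsilon>0$ we have $\lceil w\rceil\leq\max\{(1+\epsilon)w,\,1+1/\epsilon\}$. The
first inequality in~\eqref{eq:round} thus gives
$W\leq(1+\epsilon)^\rho\tau(M)+(1+1/\epsilon)^\rho$. Since $\Psi\to\infty$
by~\eqref{eq:compare}, it suffices to prove that
\begin{equation}\label{eq:goal}
\tau(M)\leq(\kappa_\rho+o(1))\Psi,
\end{equation}
and in doing so we may pass to subsequences. If $K\geq2M$, then $\tau(M)=o(\Psi)$ by
$\lambda\leq A_\rho B_K$ and Proposition~\ref{prop:compare}. So assume $K<2M$.

Write $K=n+\sigma$ with $n$ an integer and $0\leq\sigma<1$. By~\eqref{eq:K},
\begin{equation}\label{eq:split}
\tau(M)=\lambda(1-\sigma)(n-M+1)+\lambda\sigma(n-M+2).
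\end{equation}
This time we take $b=S/(n-1)$. Then $\mu$, $\nu$, and $\eta$ have total mass at most
$nb$. Since $b\leq S$, we have $\Theta\geq\Delta\ln2$, and hence
\begin{equation}
h:=\Theta/n\to\infty.
\end{equation}
By~\eqref{eq:BK},
\begin{equation}\label{eq:Bprime}
B_n=b^{1+\rho}e^{\rho\Theta/n},\qquad
B':=b^{1+\rho}e^{\rho\Theta/(n+1)}\leq\Bigl(\frac n{n-1}\Bigr)^{1+\rho}B_{n+1}.
\end{equation}

Let $\ell(v)$ be $n+1$ if the fractional part $\{v\}$ is less than $\sigma$, and $n$
otherwise. For $0\leq v<1$ this is the number of terms of the sum
in~\eqref{eq:telescope}. Let $\set{E}$ be either $[0,1)$ or $[\sigma,1)$, and define
on $\mathbb{R}$
\begin{equation}
\delta(v)=\begin{cases}d(v)-\Theta/\ell(v)&\text{if $0\leq v<K$,}\\
0&\text{otherwise,}\end{cases}\qquad
\omega(v)=\ind\bigl\{\{v\}\in\set{E}\bigr\}\,e^{-\rho\Theta/\ell(v)}.
\end{equation}
Put $\Omega=\int_0^1\omega$ and $R=nb\,\Omega^\beta\lambda^{-\alpha}$. Because
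$\omega$ has period one, \eqref{eq:telescope} gives
\begin{equation}\label{eq:mean}
\int_{\mathbb{R}}\omega\delta\leq0.
\end{equation}
For an interval $I\subseteq[0,K]$ of length at most one, H\"older's Inequality gives
\begin{equation}\label{eq:holder}
\int_I\omega e^{-\beta\delta}
\leq\Omega^\beta\Bigl(\int_I\omega e^{-\rho\delta}\Bigr)^\alpha
\leq\Omega^\beta\Bigl(\int_Ie^{-\rho d}\Bigr)^\alpha.
\end{equation}
Apply this and~\eqref{eq:strong} to the intervals $I=[j,j+1]\cap[0,K]$,
$j=0,\ldots,n$. Almost every point lies in at most two of the corresponding $J(I)$.
Hence
\begin{equation}\label{eq:crude}
n\Omega\leq\int_0^K\omega\,(1-\beta\delta)
\leq\int_0^K\omega e^{-\beta\delta}\leq2R,
\end{equation}
so $\lambda\Omega\leq(2b)^{1+\rho}$. The next proposition, proved in
Appendix~\ref{app:sharp}, replaces the factor $2^{1+\rho}$ by the sharp constant.

\begin{proposition}\label{prop:sharp}
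If $\sup_{v\in\set{E}}\lvert\Theta/\ell(v)-h\rvert=O(1)$, then
$\lambda\Omega\leq(\kappa_\rho+o(1))\,b^{1+\rho}$.
\end{proposition}

We may assume that $\Theta/n^2$ either stays bounded or tends to infinity. In the
first case $n\to\infty$, because $h\to\infty$. The proposition applies to
$\set{E}=[0,1)$, and with~\eqref{eq:Bprime} it gives
\[
\lambda\Bigl(\frac{1-\sigma}{B_n}+\frac\sigma{B_{n+1}}\Bigr)\leq\kappa_\rho+o(1).
\]
Since $n-M+1\leq\Psi/B_n$ and $n-M+2\leq\Psi/B_{n+1}$, \eqref{eq:goal} follows
from~\eqref{eq:split}.

In the second case $B'=o(B_n)$. With $\set{E}=[0,1)$, \eqref{eq:crude} gives
$\lambda\sigma\leq2^{1+\rho}B'=o(B_n)$. The proposition applies to
$\set{E}=[\sigma,1)$, on which $\Theta/\ell=h$, and gives
$\lambda(1-\sigma)\leq(\kappa_\rho+o(1))B_n$. Since $n-M+2\leq2(n-M+1)$,
\eqref{eq:split} again implies~\eqref{eq:goal}.\qed

\section{Tasks with Side-Information}\label{sec:side}
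Suppose that the encoder and the performer both observe a finite-valued $Y$, so that
a separate encoder may be used for each value of $Y$. Let
$H_y=H_\alpha(P_{X|Y=y})$. As in~\cite[Section~VI]{BL}, the relevant quantity is
Arimoto's conditional R\'enyi entropy, which is given by
$2^{\rho H_\alpha(X|Y)}=\sum_yP_Y(y)2^{\rho H_y}$.

\begin{theorem}
For all $\rho>0$ and $M\geq1$ there is an encoder with side-information for which the
$\rho$-th moment of the number of performed tasks is at most $1+2C_\rho G$. Here $G$
is evaluated at $H=H_\alpha(X|Y)$, and $C_\rho$ is as in Section~\ref{sec:upper}.
\end{theorem}
\begin{proof}
For fixed $N$ and $K$, the quantity $B_K$ is proportional to $(2^{\rho H})^{1-1/K}$.
Replacing $H$ by $H_y$ therefore multiplies $\Psi^*$ by at most $1+2^{\rho(H_y-H)}$,
a factor whose mean is $2$. Apply \eqref{eq:round} and~\eqref{eq:explicit} for each
$y$ (they are trivial if $M=1$), average over $y$, and use~\eqref{eq:compare}.
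\end{proof}

Taking $Y$ constant shows that this bound is of optimal order in the range covered by
Part~1 of Theorem~\ref{thm:order}.

\appendices
\section{Proof of Proposition~\ref{prop:convex}}\label{app:convex}
Every partition of $[0,N]$ contains an interval of positive cost, and halving that
interval multiplies its contribution by $2^{-\rho}$. Thus $\tau$ is positive and
strictly decreasing.

For convexity we use the path-swapping argument of~\cite{AST}. For almost every $y>x$,
\[
\frac{\partial c}{\partial y}(x,y)
=(y-x)^\rho\Bigl(p(y)+\frac\rho{y-x}\int_x^yp\Bigr).
\]
Both factors are nonnegative and nonincreasing in $x$, because $p$ is nonincreasing.
Integrating in $y$ gives the quadrangle inequality
\begin{equation}\label{eq:quad}
c(x,y)+c(x',y')\leq c(x,y')+c(x',y),\qquad x\leq x'\leq y\leq y'.
\end{equation}
Let $m\geq2$, and let $(x_i)_{i=0}^{m-1}$ and $(y_i)_{i=0}^{m+1}$ attain $\tau(m-1)$
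and $\tau(m+1)$. Let $i\geq1$ be the least index with $y_{i+1}\leq x_i$. It exists
because $x_{m-1}=N$, and it satisfies $x_{i-1}\leq y_i\leq y_{i+1}\leq x_i$. The
sequences
\[
x_0,\ldots,x_{i-1},y_{i+1},\ldots,y_{m+1}\qquad\text{and}\qquad
y_0,\ldots,y_i,x_i,\ldots,x_{m-1}
\]
each define $m$ intervals. By~\eqref{eq:quad}, their total cost is at most
$\tau(m-1)+\tau(m+1)$, and it is at least $2\tau(m)$.\qed

\section{Proof of Proposition~\ref{prop:sharp}}\label{app:sharp}
Fix $\epsilon>0$. Let $k=1$ if $\rho=1$, and $k=\lceil1/\epsilon\rceil$ if $\rho>1$.
In the latter case $n\geq M\to\infty$, so we may assume $n\geq k$. Put
$\set{D}=[0,K-k+1)$ and
\[
\bar d(v)=\frac1k\sum_{i=0}^{k-1}d(v+i)\quad(v\in\set{D}),\qquad
\bar\delta(v)=\frac1k\sum_{i=0}^{k-1}\delta(v+i)\quad(v\in\mathbb{R}).
\]
We first improve~\eqref{eq:crude} on the set where $k$ consecutive values of $d$ are
close to $h$. We then show that the remaining set does not matter.

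\emph{Step 1: A random grid.}
Let $z$ be uniform on $[0,h)$. For $j\in\mathbb{Z}$ put $\zeta_j=z+jh$ and
\[
\set{C}_j=\{x:\zeta_j\leq\phi(x)<\zeta_{j+1}\},\qquad
\mu_j=\int_{\set{C}_j}e^{-\rho(\phi-\zeta_j)}d\mu,\qquad
\nu_j=\int_{\set{C}_j}e^{-(\zeta_{j+1}-\phi)}d\nu.
\]
For each $x$, the position of $\phi(x)$ within its grid interval is uniform. Since
$\rho\geq1$, it follows that
\begin{equation}\label{eq:tails}
\E\sum_j\mu_j\leq nb/h,\qquad\E\sum_j\nu_j\leq nb/h.
\end{equation}
Define
\[
\set{I}_j=\{v\in\set{D}:\xi(v+i)\in\set{C}_{j+i}\text{ for }i=0,\ldots,k\}.
\]
By monotonicity these sets are disjoint intervals. Each has length at most one,
because $v\in\set{I}_j$ and $v'\geq v+1$ imply $\phi(\xi(v'))\geq\zeta_{j+1}$. A point
$v\in\set{D}$ belongs to one of them exactly when the $k+1$ numbers
$\phi(\xi(v+i))-ih$ lie in a common grid interval. The probability $\chi(v)$ of this
event therefore satisfies
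\begin{equation}\label{eq:chi}
\chi(v)\geq1-\frac1h\sum_{i=0}^{k-1}\lvert d(v+i)-h\rvert.
\end{equation}

\emph{Step 2: The estimate on $\set{I}_j$.}
For $v\in\set{I}_j$ let
\begin{align*}
F_j(v)&=\frac1k\sum_{i=0}^{k-1}
\Bigl(\mu\bigl(\set{C}_{j+i}\cap[\xi(v+i),N]\bigr)+\mu_{j+i+1}\Bigr),\\
Z_j(v)&=\frac1k\sum_{i=0}^{k-1}
\Bigl(\nu\bigl(\set{C}_{j+i+1}\cap[0,\xi(v+i+1)]\bigr)+\nu_{j+i}\Bigr).
\end{align*}
Let $u\leq v$ lie in $\set{I}_j$, and let $0\leq i<k$. Apply
Proposition~\ref{prop:weights} to $I=[u+i,v+i]$ with
\[
g_+=e^{\rho\min\{\phi,\zeta_{j+i+1}\}},\qquad g_-=e^{-\max\{\phi,\zeta_{j+i+1}\}}.
\]
The integrand on the left of~\eqref{eq:weights} is $e^{-\rho d}$. Since
$J(I)\subseteq\set{C}_{j+i}\cup\set{C}_{j+i+1}$, the two integrals on the right are at
most the $i$-th summands in $F_j(u)$ and $Z_j(v)$, respectively. Take the geometric
mean of these $k$ inequalities. H\"older's Inequality on the left and AM--GM on the
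right give
\begin{equation}\label{eq:FZ}
\lambda\int_u^ve^{-\rho\bar d}\leq F_j(u)\,Z_j(v)^\rho.
\end{equation}
We deduce from this that
\begin{equation}\label{eq:sumj}
\E\sum_j\Bigl(\lambda\int_{\set{I}_j}e^{-\rho\bar d}\Bigr)^\alpha
\leq(1+\epsilon+o(1))\,\kappa_\rho^\alpha\,nb.
\end{equation}

If $\rho=1$, then $k=1$ and $\kappa_\rho=1$. By~\eqref{eq:FZ} and AM--GM, the $j$-th
term is at most $\frac12(\mu(\set{C}_j)+\mu_{j+1}+\nu(\set{C}_{j+1})+\nu_j)$.
By~\eqref{eq:tails}, the expected sum is at most $(1+1/h)nb$.

If $\rho>1$, let $\hat\eta$ be the measure whose density is the larger of those of
$\mu$ and $\nu$. By~\eqref{eq:densities}, its total mass is at most $S+2b=(n+1)b$. For
all $v\in\set{I}_j$,
\[
F_j(v)+Z_j(v)\leq a_j:=\frac1k\sum_{i=0}^k
\bigl(\hat\eta(\set{C}_{j+i})+\mu_{j+i}+\nu_{j+i}\bigr).
\]
Let $0=u_0\leq\cdots\leq u_l=1$. Because $Z_j$ is nondecreasing, $\set{I}_j$ splits
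into $l$ possibly empty intervals, on the $i$-th of which
$u_{i-1}a_j\leq Z_j\leq u_ia_j$. On that interval $F_j\leq(1-u_{i-1})a_j$.
By~\eqref{eq:FZ}, it contributes at most $(1-u_{i-1})u_i^\rho a_j^{1+\rho}$ to
$\lambda\int_{\set{I}_j}e^{-\rho\bar d}$. Summing over $i$ and taking the infimum over
the sequences, we obtain
\[
\lambda\int_{\set{I}_j}e^{-\rho\bar d}\leq\kappa_\rho a_j^{1+\rho}.
\]
Since $\E\sum_ja_j\leq(1+1/k)(1+1/n+2/h)nb$, \eqref{eq:sumj} holds in this case too.

On $\set{D}$ we have $\bar\delta=\bar d-\Theta/\ell$. Hence~\eqref{eq:holder} holds on
each $\set{I}_j$ with $\bar\delta$ and $\bar d$ in place of $\delta$ and $d$. Summing
over $j$, taking expectations, and using~\eqref{eq:sumj} gives
\begin{equation}\label{eq:good}
\int_{\set{D}}\chi\,\omega\,e^{-\beta\bar\delta}
\leq(1+\epsilon+o(1))\,\kappa_\rho^\alpha R.
\end{equation}

\emph{Step 3: Removing $\chi$.}
By periodicity and~\eqref{eq:mean},
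$\int_{1-k}^K\omega\bar\delta=\int_{\mathbb{R}}\omega\delta\leq0$. Therefore
\begin{equation}\label{eq:linear}
n\Omega\leq\int_{1-k}^K\omega\,(1-\beta\bar\delta).
\end{equation}
Choose $Q>0$, depending only on $\rho$ and $\epsilon$, such that
$1+\beta s\leq(\epsilon/k)e^{\beta s}$ for all $s\geq Q$. To bound the integral
in~\eqref{eq:linear} from above, we need only consider the points $v$ with
$\omega(v)>0$ and $\beta\bar\delta(v)<1$. We divide them into three sets.
\begin{enumerate}
\item Suppose that $\min_{0\leq i<k}\delta(v+i)<-Q$. For a minimizing $i$ we have
$v+i\in[0,K)$ and $1-\beta\bar\delta(v)\leq(\epsilon/k)e^{-\beta\delta(v+i)}$.
By~\eqref{eq:crude}, these points contribute at most
$\epsilon\int_0^K\omega e^{-\beta\delta}\leq2\epsilon R$.
\item Suppose that this minimum is at least $-Q$ and that $v\notin\set{D}$. These
points lie in two intervals of length $k-1$, so they contribute at most
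$2(k-1)(1+\beta Q)\Omega$. This is $o(n\Omega)$, because either $k=1$ or $n\to\infty$.
\item Suppose that this minimum is at least $-Q$ and that $v\in\set{D}$. Then
$\sum_{i=0}^{k-1}\lvert\delta(v+i)\rvert\leq k/\beta+2kQ$. By the hypothesis of the
proposition, the sum in~\eqref{eq:chi} is $O(1)$, so $\chi(v)\geq1-O(1/h)$ uniformly.
Since $1-\beta\bar\delta\leq e^{-\beta\bar\delta}$, \eqref{eq:good} shows that these
points contribute at most $(1+\epsilon+o(1))\kappa_\rho^\alpha R$.
\end{enumerate}
Consequently,
\[
(1-o(1))\,n\Omega\leq\bigl((1+\epsilon)\kappa_\rho^\alpha+2\epsilon+o(1)\bigr)R.
\]
The proposition follows because $n\Omega/R=(\lambda\Omega)^\alpha/b$ and $\epsilon$
was arbitrary.\qed

\end{document}
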